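\documentclass[12pt]{article}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Nearly perfect $1$-factorisations of complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $1$-factorisation is perfect if any two of its factors form a Hamiltonian cycle. Kotzig conjectured in 1963 that $K_n$ has a perfect $1$-factorisation for every even $n\geq4$. We show that for every such $n$ there is a $1$-factorisation of $K_n$ in which any two factors form $O(\log n)$ cycles, and in which a single set of $O(n\log n)$ edges meets all of the cycles formed by all pairs of factors. Both bounds are within a logarithmic factor of those that Kotzig's conjecture would give.
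\end{abstract}

\section{Introduction}

Let $n\geq4$ be an even integer. A \emph{$1$-factorisation} of order $n$ is a partition of the edges of the complete graph $K_n$ into perfect matchings, called \emph{factors}. The union of two factors is a collection of disjoint cycles, which we call \emph{bichromatic}. If every bichromatic cycle is Hamiltonian then the $1$-factorisation is \emph{perfect}. Kotzig~\cite{Kot} conjectured that a perfect $1$-factorisation exists for every even order. The only known infinite families of orders are $p+1$ and $2p$, where $p$ is an odd prime~\cite{And,Kot}. See~\cite{Rosa} for a survey.

A set of edges is a \emph{cover} of a $1$-factorisation if it contains an edge of every bichromatic cycle. A cover can miss at most one factor, so it has at least $n-2$ edges. A perfect $1$-factorisation attains this bound, since we may take one edge from every factor but one. The size of the smallest cover is thus a measure of imperfection that takes all pairs of factors into account at once. Cheng and Sgueglia~\cite{CS} recently constructed $1$-factorisations in which $(1-o(1))n$ of the factors pairwise form Hamiltonian cycles. These have covers of size $o(n^2)$. Our aim is to prove the following theorem. Throughout, logarithms are to base $2$.

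\begin{thm}\label{t:main}
There is a constant $C$ such that, for every even $n\geq4$, some $1$-factorisation of order $n$ has both of the following properties.
\begin{enumerate}[$(i)$]
\item The union of any two factors has at most $C\log n$ cycles.
\item There is a cover with at most $Cn\log n$ edges.
\end{enumerate}
\end{thm}

Theorem~\ref{t:main} falls short of Kotzig's conjecture by a logarithmic factor in each part, and it gives no new orders for perfect $1$-factorisations. However, the loss does not depend on the gaps between primes. The only arithmetic input is the prime number theorem.

In \S\ref{s:back} we explain the connection with Latin squares and outline the proof. In \S\ref{s:frame} we construct $1$-factorisations with a hole, whose size can be varied over a long interval. In \S\ref{s:fill} we fill the hole and prove Theorem~\ref{t:main}. We close in \S\ref{s:conc} with some questions.

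\section{Background}\label{s:back}

Any two rows of a Latin square decompose into minimal Latin subrectangles with two rows, called \emph{row cycles}. Symbol cycles are defined by exchanging the roles of rows and symbols. Allsop and Wanless~\cite{AW} proved Hilton's conjecture that Latin squares without proper subsquares exist for all large orders. Lesgourgues and Postle~\cite{LP} have since found a second proof, and Kwan and Pham~\cite{KP} have studied the associated counting problem. It is much harder to exclude proper subrectangles, which amounts to asking that every row cycle has full length. Such Latin squares are equivalent to perfect $1$-factorisations of complete bipartite graphs~\cite{Wan}, and Kotzig's conjecture would supply one for every odd order. Theorem~\ref{t:main} has the following consequence in this setting.

\begin{cor}\label{c:latin}
For every $n\geq2$ there is a Latin square of order $n$ in which some set of $O(n\log n)$ cells meets every row cycle.
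\end{cor}

\begin{proof}
We may assume that $n\geq3$. Take the $1$-factorisation from Theorem~\ref{t:main} on $\{1,\dots,n\}$ if $n$ is even, and on $\{0,1,\dots,n\}$ if $n$ is odd. For distinct $x,y\in\{1,\dots,n\}$, put the name of the factor containing $xy$ in cell $(x,y)$. If $n$ is even then put one new symbol in all diagonal cells. If $n$ is odd then put the name of the factor containing $0x$ in cell $(x,x)$. A symbol cycle of this Latin square that avoids the diagonal traces out a bichromatic cycle. Hence every symbol cycle contains a diagonal cell or a cell $(x,y)$ for which $xy$ is in the cover. Now exchange the roles of rows and symbols.
\end{proof}

Let $W$ be a set of $h$ vertices of $K_n$, where $h$ is even. An \emph{incomplete $1$-factorisation} with \emph{hole} $W$ is a partition of the edges that do not lie inside $W$ into $n-h$ perfect matchings of $K_n$, called \emph{full factors}, and $h-1$ perfect matchings of $K_n-W$, called \emph{partial factors}. We can \emph{fill} the hole by taking any $1$-factorisation on $W$ and adding one of its factors to each partial factor. In the union of a full factor $O$ and a partial factor $L$, the vertices of $W$ have degree one and all other vertices have degree two. The ends of the paths in this union therefore define a perfect matching on $W$, which we denote by $\pi(O,L)$.

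Our proof is recursive. We build an incomplete $1$-factorisation whose bichromatic cycles all pass through a bounded set of vertices, and in which each partial factor $L$ gives rise to at most twelve matchings $\pi(O,L)$. We then fill the hole with a randomly relabelled solution of smaller order. This creates $\Theta(n^2)$ new pairs of factors to consider, but they induce only $O(n)$ different configurations in the hole.

Two ingredients have antecedents. The full factors are translates, modulo a prime, of matchings that consist of parallel chords and edges to fixed vertices. This is how Kotzig's construction works, and Cheng and Sgueglia~\cite{CS} showed that the number of fixed vertices in it may be varied. We also arrange for the parameters of two factors to cancel along their union, leaving a constant shift. A cancellation of this kind is used by Bryant, Maenhaut and Wanless~\cite{BMW}. Our main task is to vary the size of the hole while keeping control of the edges that are left over.

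\section{Incomplete $1$-factorisations}\label{s:frame}

This section is devoted to the following theorem.

\begin{thm}\label{t:frame}
There is a constant $C_0$ with the following property. Let $p\geq C_0$ be prime and let $h$ be an even integer with $10.5p\leq h\leq11p$. Then there exist an incomplete $1$-factorisation of order $12p+h$ with a hole of size $h$, and a set $Z$ of at most $C_0$ vertices, such that:
\begin{enumerate}[$(i)$]
\item Every cycle in the union of two full factors meets $Z$.
\item Every cycle in the union of two partial factors meets $Z$.
\item The union of a full factor and a partial factor contains no cycle. For each partial factor $L$, there are at most $12$ different matchings $\pi(O,L)$.
\end{enumerate}
\end{thm}

We assume throughout this section that $p$ is a sufficiently large prime. Let $r=(11p+1-h)/2$, so that $1\leq r\leq p/3$, and let $U=\{0,1,\dots,r-1\}\subseteq\Z_p$.

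\subsection{The full factors}

We begin with a Latin square of order $12$. Let $G=\Z_2\times\Z_2\times\Z_3$, and represent the elements of $\Z_2$ by the integers $0$ and $1$. For $i=(\alpha,\beta,\gamma)$ and $j=(x_1,x_2,x_3)$ in $G$, define
\[
i*j=\big(x_1+\alpha,\ x_2+\beta,\ x_3+(-1)^{x_2}\gamma+\beta x_2\big).
\]
Any two of $i$, $j$ and $i*j$ determine the third. Define an integer weight on $G$ by
\[
w(x_1,x_2,x_3)=\begin{cases}(-1)^{x_1}&\text{if }x_3\in\{0,1\},\\ -2(-1)^{x_1}&\text{if }x_3=2.\end{cases}
\]
The \emph{twin} of $A\in G$ is $\bar A=A+(1,0,0)$. Note that $w(\bar A)=-w(A)$. Let
\[
j_0=(0,0,0),\qquad j_1=(1,0,0),\qquad j_2=(0,1,0),
\]
and call the other nine elements of $G$ \emph{ordinary}. Then $i*j_0=i$ and $i*j_1=\bar i$.

\begin{lem}\label{l:base}
Let $i=(\alpha,\beta,\gamma)$ and $i'=(\alpha',\beta',\gamma')$ be distinct. Let $Q$ be an orbit of the permutation $j\mapsto j^+$ of $G$ defined by $i'*j^+=i*j$. Then $|Q|\geq2$ and
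\begin{equation}\label{e:zero}
\sum_{j\in Q}w(i*j)=0.
\end{equation}
Also, if $\{j_0,j_1\}\subseteq Q$ then $j_2\notin Q$ and $\alpha\neq\alpha'$.
\end{lem}

\begin{proof}
First suppose that $\beta\neq\beta'$. Two steps of the permutation fix $x_1$ and $x_2$, and add $\beta-\beta'\neq0$ to $x_3$. Each step changes $x_2$. So $Q$ has six elements, one for each value of $(x_2,x_3)$, and it cannot contain both $j_0$ and $j_1$. The set $i*Q$ is a union of two cosets of $0\times0\times\Z_3$, which gives \eqref{e:zero}.

Now suppose that $\beta=\beta'$. Each step adds $(\alpha-\alpha',0,(-1)^{x_2}(\gamma-\gamma'))$. So $Q$ and $i*Q$ are cosets of a nontrivial subgroup of $\Z_2\times0\times\Z_3$, and $w$ sums to zero on every such coset. The last claim holds because $x_2$ is constant on $Q$, as is $x_1$ when $\alpha=\alpha'$.
\end{proof}

Next we fix some integer shifts. For $i=(\alpha,\beta,\gamma)$ let $\eps_{i,j_0}=\alpha$ and $\eps_{i,j_1}=0$. Let the $120$ numbers $\eps_{i,j}$ with $j\notin\{j_0,j_1\}$, together with $12$ further numbers $\delta_i$ for $i\in G$, be $10,10^2,\dots,10^{132}$ in any order. Let $K=10^{134}$. We will use the following property.
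\begin{equation}\label{e:generic}
\parbox{0.85\textwidth}{A combination of these $132$ numbers with coefficients in $\{0,\pm1,\pm2\}$, not all zero, has absolute value greater than $2$ and less than $K-2$.}
\end{equation}
Let $\theta$ be the cycle $(r,r+1,\dots,p-1)$, viewed as a permutation of $\Z_p$ that fixes $U$ pointwise. Let $\theta_{i,j}=\theta^{\delta_i}$ if $j=j_0$, and let $\theta_{i,j}$ be the identity otherwise.

Let $P$ and $F$ be disjoint copies of $G\times\Z_p$. Elements of $P$ are written $(j,u)$ and called \emph{ports}. The ports with a given $j$ form \emph{part $j$}. Elements of $F$ are written $[A,y]$, and those with a given $A$ form \emph{fibre $A$}. We declare the following pairs of ports to be \emph{mates}:
\[
(j_0,u)\text{ and }(j_1,u)\text{ for }u\in U,\qquad (j_2,u)\text{ and }(j_2,-u)\text{ for }u\neq0.
\]
Let $W$ be the set of ports that have no mate. Then $|W|=9p+2(p-r)+1=h$. Our vertex set is $F\cup W$, and $W$ is the hole.

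For $i\in G$ and $a\in\Z_p$, define a bijection $f_{i,a}:P\to F$ by
\[
f_{i,a}(j,u)=\big[i*j,\ \theta_{i,j}(u)+\eps_{i,j}+w(i*j)a\big].
\]
The full factor $O_{i,a}$ consists of the edges $\{z,f_{i,a}(z)\}$ for $z\in W$, together with the edges $\{f_{i,a}(z),f_{i,a}(z')\}$ for mates $z$ and $z'$.

\begin{lem}\label{l:edges}
The $12p$ full factors are edge-disjoint. They use precisely the edges between $W$ and $F$, the edges inside fibres, and the edges $\{[A,y],[\bar A,y']\}$ with $y+y'\in\{0,1,\dots,2r-1\}$.
\end{lem}

\begin{proof}
Given $(j,u)\in W$ and $[A,y]\in F$, the equation $f_{i,a}(j,u)=[A,y]$ determines $i$ and then $a$. The mates in part $j_2$ give edges inside fibre $i*j_2$. For an edge inside a fibre, the fibre determines $i$, the midpoint determines $a$, and the difference determines $\pm u$. The remaining edges of $O_{i,a}$ are
\begin{equation}\label{e:band}
\big\{[i,\,u+\alpha+w(i)a],\ [\bar i,\,u-w(i)a]\big\},\qquad u\in U.
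\end{equation}
As $a$ varies, these run once through the edges between fibres $i$ and $\bar i$ whose coordinates sum to $2u+\alpha$. Each pair of twin fibres arises from two values of $i$, one with $\alpha=0$ and one with $\alpha=1$.
\end{proof}

Distances in $\Z_p$ will be measured cyclically. Let $Z$ consist of the vertices $[A,0]$ for $A\in G$, the ports $(j,0)$ for $j\notin\{j_0,j_1\}$, and the ports $(j_0,u)$ and $(j_1,u)$ for which $u$ is outside $U$ but within distance $2K$ of $U$. Then $Z\subseteq F\cup W$ and $|Z|\leq8K+22$.

\subsection{The union of two full factors}

In this subsection we prove Theorem~\ref{t:frame}$(i)$. Suppose, for a contradiction, that the union of distinct factors $O_{i,a}$ and $O_{i',a'}$ contains a cycle that avoids $Z$.

Regard each vertex $v\in F$ as an arc from the port $f_{i,a}^{-1}(v)$ to the port $f_{i',a'}^{-1}(v)$. Every port has one incoming arc and one outgoing arc, and arcs go from part $j$ to part $j^+$, where $i'*j^+=i*j$. Our cycle becomes a periodic walk along these arcs, each traversed forwards or backwards. On reaching a port in $W$, the walk carries on in the same direction. On reaching any other port, it jumps to the mate and reverses direction.

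For an arc from $(j,u)$ to $(j^+,u')$, we define the \emph{coordinates} of its two ends to be $\theta_{i,j}(u)$ and $\theta_{i',j^+}(u')$. The second coordinate exceeds the first by
\[
t_j=\eps_{i,j}-\eps_{i',j^+}+w(i*j)(a-a').
\]
We will speak of the walk \emph{reaching} or \emph{leaving} a part at a given coordinate. Since the walk avoids $Z$, it never uses coordinate $0$ in a part other than $j_0$ or $j_1$. In parts $j_0$ and $j_1$, it never uses a coordinate that is outside $U$ but within distance $K$ of $U$. Hence,
\begin{equation}\label{e:close}
\parbox{0.85\textwidth}{If two coordinates used by the walk in parts $j_0$ or $j_1$ are within distance $K$ of each other, then both are in $U$ or neither is.}
\end{equation}
Let $\delta=\delta_i-\delta_{i'}$. When the walk reaches a part at coordinate $u$, it obeys the following rules.
\begin{itemize}
\item In an ordinary part, it leaves at $u$ in the same direction.
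\item In part $j_2$, it leaves at $-u$ in the opposite direction.
\item In part $j_0$ or $j_1$ with $u\in U$, it leaves the other of these two parts at $u$, in the opposite direction.
\item In part $j_1$ with $u\notin U$, it leaves at $u$ in the same direction.
\item In part $j_0$ with $u\notin U$, it leaves in the same direction, at $u+\delta$ if it is moving forwards and at $u-\delta$ if it is moving backwards.
\end{itemize}

\begin{lem}\label{l:drift}
Let $D$ be an integer with $0<|D|\leq K$. The walk cannot leave a part at coordinate $u$ and later, after an even number of visits to part $j_2$, leave the same part in the same direction at $u+D$.
\end{lem}

\begin{proof}
Suppose that it does, and compare the continuations of the walk from these two moments. By induction, using \eqref{e:close} and the rules above, they visit the same parts in the same directions, at coordinates that differ by $\pm D$. The sign changes exactly at the visits to part $j_2$. So the walk next leaves the original part at $u+2D$, then at $u+3D$, and so on. As $p$ is prime, it uses every coordinate in that part. But every part has a coordinate that the walk does not use.
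\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:frame}$(i)$]
First suppose that $i=i'$. Then $j^+=j$, $\delta=0$ and $t_j=w(i*j)(a-a')\neq0$ for all $j$. In an ordinary part $j$, the coordinate advances by $t_j$ along every arc or by $-t_j$ along every arc. In part $j_2$, it advances by $2t_{j_2}$ between successive forward departures. Finally, $t_{j_1}=-t_{j_0}$, so a forward step in one of parts $j_0$ and $j_1$ has the same effect as a backward step in the other. So in these parts, too, the coordinate advances by a nonzero constant along every arc. In each case the walk uses every coordinate, which is a contradiction.

Now suppose that $i\neq i'$. By \eqref{e:zero}, the sum of $t_j$ over an orbit $Q$ is congruent modulo $p$ to the integer
\[
\tau_Q=\sum_{j\in Q}(\eps_{i,j}-\eps_{i',j}),
\]
which does not depend on $a$ or $a'$. There are two cases.

\medskip\noindent\emph{Case 1: No orbit visited by the walk contains both $j_0$ and $j_1$.}
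The walk visits either one orbit, or the two orbits that contain $j_0$ and $j_1$. Let $Q$ be a visited orbit, chosen to contain $j_2$ if possible. Suppose that there is a second visited orbit $Q'$. Then $Q'$ consists of one of $j_0,j_1$ and some ordinary parts. After jumping into $Q'$, the walk makes one circuit of $Q'$, which changes its coordinate by $\pm\tau_{Q'}$. By \eqref{e:close} it then jumps back to $Q$ and resumes its previous direction.

Thus a forward circuit of $Q$, including any excursion to $Q'$, adds $\tau_Q+\eta$ to the coordinate, for some $\eta\in\{0,\delta,-\tau_{Q'}\}$. A backward circuit subtracts an amount of the same form. If $j_2\notin Q$ then one circuit changes the coordinate by $D=\pm(\tau_Q+\eta)$. If $j_2\in Q$ then, between successive forward departures from part $j_2$, the walk makes one circuit in each direction and is negated twice. This changes its coordinate by $D=2\tau_Q+\eta+\eta'$, where $\eta,\eta'\in\{0,\delta,-\tau_{Q'}\}$.

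Since $|Q|\geq2$, there is some $j\in Q\setminus\{j_0,j_1\}$, and $\eps_{i,j}$ has a nonzero coefficient in $D$. The terms $\eps_{i,j_0}$ and $\eps_{i',j_0}$ together contribute at most $2$ in absolute value. So $0<|D|\leq K$ by \eqref{e:generic}, which contradicts Lemma~\ref{l:drift}.

\medskip\noindent\emph{Case 2: The walk lies in an orbit $Q$ that contains $j_0$ and $j_1$.}
Write $\tau=\tau_Q$. By Lemma~\ref{l:base}, $j_2\notin Q$ and $\tau$ is odd. By \eqref{e:generic}, both $\delta$ and $\tau+\delta$ are nonzero and at most $K$ in absolute value. If the walk never jumps then each circuit changes its coordinate by $\pm(\tau+\delta)$, contrary to Lemma~\ref{l:drift}. So we may assume that it jumps.

Let $t\in\Z_p$ be the change in coordinate on travelling forwards from part $j_0$ to part $j_1$. Encode forwards by $d=1$ and backwards by $d=-1$. If the walk leaves part $j_0$ at $u$ in direction $d$, then it reaches part $j_1$ at
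\begin{equation}\label{e:up}
u+t-(1-d)\tau/2.
\end{equation}
If it leaves part $j_1$ at $u$ in direction $d$, then it reaches part $j_0$ at
\begin{equation}\label{e:down}
u-t+(1+d)\tau/2.
\end{equation}
Consider the sequence of departures that immediately follow jumps. Call a maximal run of such departures from part $j_0$ an \emph{ascent}, and a maximal run from part $j_1$ a \emph{descent}. An ascent continues, with alternating directions, for as long as \eqref{e:up} lies in $U$. When it does not, the walk passes through part $j_1$ and reaches part $j_0$ at $u+d\tau$. This is in $U$ by \eqref{e:close}, so a descent begins. Similarly, when \eqref{e:down} is not in $U$, the walk passes through part $j_0$, reaches part $j_1$ at $u+d(\tau+\delta)\in U$, and begins an ascent.

Every ascent and descent is finite. Indeed, two steps of one change the coordinate by $\pm(2t-\tau)$. If $2t\not\equiv\tau\pmod p$ then an infinite run would use every residue, whereas all its coordinates lie in $U$. If $2t\equiv\tau\pmod p$ then, as $\tau$ is odd, $t\equiv(p+\tau)/2$ and $t-\tau\equiv(p-\tau)/2$. Neither is a difference of two elements of $U$, because $r\leq p/3$.

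So ascents and descents alternate. Take an ascent with coordinates $u_0,\dots,u_m$ and directions $d_0,\dots,d_m$. We claim that the next descent has coordinates $v_m,\dots,v_0$ and directions $-d_m,\dots,-d_0$, where
\[
v_\ell=u_\ell+(d_\ell+d_m)\tau/2.
\]
We have already seen that it begins at $v_m=u_m+d_m\tau$, in direction $-d_m$. For $\ell\geq1$, it follows from \eqref{e:up}, \eqref{e:down} and $d_{\ell-1}=-d_\ell$ that the walk proceeds from $v_\ell$ to $v_{\ell-1}$. This is in $U$ by \eqref{e:close}, since $u_{\ell-1}\in U$. From $v_0$ the walk reaches part $j_0$ at $u_0-t+(1+d_m)\tau/2$, which is one of $u_0-t$ and $u_0-t+\tau$. Just before the ascent began, the walk passed through part $j_0$ without jumping, and left it at one of these same two coordinates. So \eqref{e:close} shows that the walk does not jump now, which proves the claim.

The next ascent therefore begins in direction $d_0$, at coordinate
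\[
v_0-d_0(\tau+\delta)=\begin{cases}u_0-d_0\delta&\text{if }d_m=d_0,\\ u_0-d_0(\tau+\delta)&\text{if }d_m=-d_0.\end{cases}
\]
Either possibility contradicts Lemma~\ref{l:drift}.
\end{proof}

\subsection{The partial factors}

Orient the edges of the complete graph on $G$ arbitrarily. For an oriented edge $e=AB$ and an integer $b\in\{0,1,\dots,p-1\}$, the \emph{line over $e$ with offset $b$} is the perfect matching between fibres $A$ and $B$ with edges
\[
\{[A,y],[B,y']\}\quad\text{where}\quad \frac{y'}{w(B)}-\frac{y}{w(A)}\equiv b\pmod p.
\]
If $B=\bar A$ then $y+y'\equiv-w(A)b$ on this line. So by Lemma~\ref{l:edges}, the edges inside $F$ that are not in a full factor form a union of lines, which we call \emph{available}. There are $p-2r$ available lines over each pair of twins, and $p$ over every other edge. Since $w(A)\in\{\pm1,\pm2\}$, the available offsets over any edge form a union of at most four intervals of integers.

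Fix a $1$-factorisation $\mathcal N$ on $G$ in which the six pairs of twins form one factor. A \emph{lift} of $N\in\mathcal N$ is a union of six available lines, one over each edge of $N$. Any partition of the available lines into lifts has $11p-2r=h-1$ members, so these can serve as our partial factors.

\begin{lem}\label{l:lifts}
The available lines can be partitioned into lifts so that every cycle in the union of two of these lifts meets $Z$.
\end{lem}

\begin{proof}
Two distinct lines over the same edge form one cycle through both fibres, and this cycle meets $Z$. So we need only consider lifts of distinct factors $N,N'\in\mathcal N$. Let $Q$ be a cycle of $N\cup N'$ and fix a direction around $Q$. For $e\in Q$, let $s_e=\pm1$ according as $e$ is oriented with or against this direction. If the two lifts have offsets $b_e$, then their \emph{shift} on $Q$ is the integer $\sum_{e\in Q}s_eb_e$. If the shift is not divisible by $p$ then the edges over $Q$ form a single cycle, which meets $Z$. The shift has absolute value less than $12p$. So it suffices to keep all shifts out of the set $X=\{kp:-12\leq k\leq12\}$.

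Assign distinct primes $\ell_Q>5000$, independent of $p$, to the bichromatic cycles $Q$ of $\mathcal N$. Let $M$ be their product. Each $Q$ has between two and six edges from each of its two factors. So by the Chinese remainder theorem, we can choose for each edge $e$ a unit $\mu_e$ and a residue $\nu_e$ modulo $M$ such that, for every cycle $Q$ of every union $N\cup N'$,
\begin{equation}\label{e:crt}
\sum_{e\in Q\cap N}s_e\mu_e\equiv\sum_{e\in Q\cap N'}s_e\mu_e\equiv0
\quad\text{and}\quad \sum_{e\in Q}s_e\nu_e\equiv13p\pmod{\ell_Q}.
\end{equation}
Call a lift \emph{regular of type $m\in\Z_M$} if its offsets satisfy $b_e\equiv\mu_em+\nu_e\pmod M$. By \eqref{e:crt}, the contribution of a regular lift to a shift on $Q$ is independent of its type, modulo $\ell_Q$. Call a lift of $N$ \emph{safe} if its shift with any regular lift of another factor $N'$, on any cycle $Q$ of $N\cup N'$, is not congruent modulo $\ell_Q$ to an element of $X$. Since $p>M$, \eqref{e:crt} shows that regular lifts are safe.

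The available offsets over an edge are evenly distributed modulo $M$, up to a bounded error. So for each $N$ we can set aside a bounded number of lifts of $N$ in such a way that, over all edges of $N$, every residue class contains the same number of remaining offsets. This number tends to infinity with $p$. The remaining lines can be partitioned into regular lifts, and this stays true if we first remove a bounded number of disjoint regular lifts.

For each lift that was set aside, we take five regular lifts of the same factor. Write the lines of these six lifts as the rows of a $6\times6$ array, whose columns are indexed by the edges of the factor. Replace the rows by the six cyclic diagonals of the array, which are again lifts. We call them \emph{mixed}. It remains to say how the regular rows are chosen.

First choose the five types independently and uniformly at random. The contribution of a diagonal to a shift on $Q$ involves at least two different rows, so it is uniformly distributed modulo $\ell_Q$. There are six diagonals and at most $30$ relevant cycles $Q$. So the probability that some diagonal is not safe is less than $6\cdot30\cdot25/5000<1$. Fix types, for every array, that make all mixed lifts safe.

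Next choose the offsets in the regular rows one at a time, within their prescribed residue classes and without repeating a line. There are boundedly many shifts between two mixed lifts, and each involves at least one of these offsets with coefficient $\pm1$. When we choose the last such offset in a shift, we can keep that shift out of $X$ by excluding at most $25$ values. So all of the choices can be made. Finally, partition the unused lines into regular lifts. No shift now lies in $X$.
\end{proof}

We are now ready to complete the proof of the main result of this section.

\begin{proof}[Proof of Theorem~\ref{t:frame}]
Take the lifts from Lemma~\ref{l:lifts} as the partial factors. Parts $(i)$ and $(ii)$ have been proved, so it remains to prove $(iii)$.

Suppose that $O_{i,a}\cup L$ contains a cycle, where $L$ is a partial factor. The cycle lies inside $F$. Its edges from $O_{i,a}$ either lie inside fibre $i*j_2$ or have the form \eqref{e:band}, so it visits only the fibres $i$, $\bar i$ and $i*j_2$. The factor $L$ matches the visited fibres in pairs, so there are exactly two of them. One is $i$ or $\bar i$, and hence by \eqref{e:band} they are $i$ and $\bar i$. Thus an edge of $L$ joins two of the edges \eqref{e:band}, say those with parameters $u$ and $u'$. The coordinates of this edge sum to $u+u'+\alpha\in\{0,1,\dots,2r-1\}$. By Lemma~\ref{l:edges} it belongs to a full factor, which is a contradiction.

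Finally, consider the permutation that fixes $W$ pointwise and maps $[A,y]$ to $[A,y+w(A)]$. It preserves every line and maps $O_{i,a}$ to $O_{i,a+1}$. So $\pi(O_{i,a},L)$ does not depend on $a$, and there are only $12$ values of $i$.
\end{proof}

\section{Filling the hole}\label{s:fill}

In this section we deduce Theorem~\ref{t:main}. When two perfect matchings share an edge, we regard that edge as a cycle of length two in their union. The following estimate is standard.

\begin{lem}\label{l:random}
Let $\pi$ be a perfect matching on $h$ points and let $\rho$ be a uniformly random perfect matching on the same points. The probability that $\pi\cup\rho$ has more than $3\log h$ cycles is at most $h^{-2}$.
\end{lem}

\begin{proof}
Reveal $\rho$ one edge at a time. When $2k$ points remain unmatched, they are the ends of $k$ paths. The edge at a chosen unmatched point closes a cycle with probability $1/(2k-1)$, whatever has happened before. So if $Y$ is the number of cycles then
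\[
\mathbb E\big[2^Y\big]=\prod_{k=1}^{h/2}\frac{2k}{2k-1}\leq2\prod_{k=2}^{h/2}\frac{k}{k-1}=h.
\]
The result follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By the prime number theorem there is an $n_0$ such that, for all $n>n_0$, the interval $[n/23,\,n/22.5]$ contains a prime $p\geq C_0$. Choose $C\geq2C_0+36$ large enough that the theorem holds for all even $n\leq n_0$. We proceed by induction on $n$.

Let $n>n_0$ be even, take $p$ as above and let $h=n-12p$. Then $h$ is even, $10.5p\leq h\leq11p$ and $h<n/2$. Take the incomplete $1$-factorisation, with hole $W$, and the set $Z$ given by Theorem~\ref{t:frame}. Let its partial factors be $L_1,\dots,L_{h-1}$. By induction there is a $1$-factorisation $\rho_1,\dots,\rho_{h-1}$ on $W$ that satisfies the theorem. Apply a uniformly random permutation of $W$ to it, so that each $\rho_b$ becomes a uniformly random perfect matching.

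By Theorem~\ref{t:frame}$(iii)$, there are at most $12(h-1)$ different unions
\begin{equation}\label{e:unions}
\rho_b\cup\pi(O,L_b),
\end{equation}
where $1\leq b\leq h-1$ and $O$ is a full factor. Since $12(h-1)h^{-2}<1$, Lemma~\ref{l:random} lets us fix the permutation so that each of them has at most $3\log h$ cycles. The full factors, together with the factors $L_b\cup\rho_b$, form a $1$-factorisation of order $n$. Let $S$ consist of:
\begin{itemize}
\item all edges incident with $Z$,
\item a cover of the $1$-factorisation on $W$ with at most $Ch\log h$ edges, and
\item one edge of $\rho_b$ from each cycle of each union \eqref{e:unions}.
\end{itemize}
Then
\[
|S|\leq C_0n+(C+36)h\log h\leq(C_0+18+C/2)\,n\log n\leq Cn\log n.
\]

There are three kinds of pairs of factors. Every cycle formed by two full factors meets $Z$. So there are at most $C_0$ such cycles, and each contains an edge of $S$.

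Next consider a full factor $O$ and a factor $L_b\cup\rho_b$. Since $O\cup L_b$ has no cycle, the cycles formed by these two factors are obtained from the cycles of \eqref{e:unions} by replacing each edge of $\pi(O,L_b)$ with a path. So there are at most $3\log h$ of them, and each contains an edge of $S$.

Finally, a cycle formed by $L_b\cup\rho_b$ and $L_{b'}\cup\rho_{b'}$ either lies outside $W$ and meets $Z$, or is a cycle of $\rho_b\cup\rho_{b'}$. In both cases it contains an edge of $S$. The number of such cycles is at most $C_0+C\log h\leq C\log n$. This completes the induction.
\end{proof}

\section{Conclusion}\label{s:conc}

The logarithm in Theorem~\ref{t:main}$(ii)$ comes entirely from the random placement of the hole. The edges at the sets $Z$, taken over all levels of the recursion, number only $O(n)$. It would therefore suffice to place the hole so that the unions \eqref{e:unions} have boundedly many cycles on average in order to obtain a cover of the optimal order $n$. We have made no use of the freedom in how lines are grouped into lifts and matched with the factors of the hole, and this freedom might help.

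Our method cannot produce a perfect $1$-factorisation, because a filled hole is a proper sub-$1$-factorisation. The proof of Hilton's conjecture in~\cite{AW} meets a similar obstacle, namely a single unwanted subsquare, and removes it with one switch. Here almost every factor that meets the hole in a perfect matching would have to be altered. Finding a way to do this while keeping control of all the other pairs seems to be the main difficulty in any recursive approach to Kotzig's conjecture.

\begin{thebibliography}{9}

\bibitem{AW} J.~Allsop and I.~M.~Wanless, Latin squares without proper subsquares, arXiv preprint (2023).

\bibitem{And} B.~A.~Anderson, Finite topologies and Hamiltonian paths, \emph{J. Combin. Theory Ser. B} 14 (1973), 87--93.

\bibitem{BMW} D.~Bryant, B.~M.~Maenhaut and I.~M.~Wanless, A family of perfect factorisations of complete bipartite graphs, \emph{J. Combin. Theory Ser. A} 98 (2002), 328--342.

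\bibitem{CS} Y.~Cheng and A.~Sgueglia, The perfect 1-factorisation conjecture holds asymptotically, arXiv:2607.09459.

\bibitem{Kot} A.~Kotzig, Hamilton graphs and Hamilton circuits, in \emph{Theory of Graphs and its Applications (Smolenice, 1963)}, Prague, 1964, 63--82.

\bibitem{KP} M.~Kwan and H.~T.~Pham, Nonlinear lower-tail large deviations at criticality, arXiv:2610.10233.

\bibitem{LP} T.~Lesgourgues and L.~Postle, A combinatorial proof of Hilton's conjecture and beyond, arXiv:2609.28966.

\bibitem{Rosa} A.~Rosa, Perfect 1-factorizations, \emph{Math. Slovaca} 69 (2019), 479--496.

\bibitem{Wan} I.~M.~Wanless, Perfect factorisations of bipartite graphs and Latin squares without proper subrectangles, \emph{Electron. J. Combin.} 6 (1999), \#R9.

\end{thebibliography}

\end{document}
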